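\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\tloop}{\mathrm{loop}}

\begin{document}
\sloppy

\title[Hamilton Circuits of de Bruijn Digraphs]{Arc-Disjoint Hamilton Circuits of de Bruijn Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamilton circuits of the de Bruijn digraph $B(d,n)$ are the de Bruijn sequences of order $n$ over $d$ letters, and arc-disjoint ones are known as orthogonal de Bruijn sequences. Bond and Iv\'anyi conjectured in 1987 that $B(d,n)$ has $d-1$ pairwise arc-disjoint Hamilton circuits whenever $d,n\geq2$. We prove the conjecture for all such $d$ and $n$.
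\end{abstract}

\maketitle

\section{Introduction}
Fix an alphabet of $d\geq2$ letters and an integer $n\geq1$. The {\sl de Bruijn digraph} $B(d,n)$ has the words of length $n$ as vertices and the words of length $n+1$ as arcs, the arc $x_0x_1\ldots x_n$ going from $x_0\ldots x_{n-1}$ to $x_1\ldots x_n$. Circuits and trails in digraphs are always directed.

The first letters of the vertices along a Hamilton circuit of $B(d,n)$ form a {\sl de Bruijn sequence} of order $n$, a cyclic word containing each word of length $n$ exactly once. Two Hamilton circuits are arc-disjoint exactly when their sequences have no common subword of length $n+1$. Such sequences are called {\sl orthogonal}. They have been studied in connection with interconnection networks \cite{BI,RB1} and with the design of DNA sequences \cite{CSM,LWJS}.

A theorem of Fleischner and Jackson \cite{FJ} on Euler tours implies that $B(d,n)$ has $\lfloor d/2\rfloor$ pairwise arc-disjoint Hamilton circuits. Lin, Ward, Jain and Skiena \cite{LWJS} obtained the same bound, and two such circuits when $d=3$. Rowley and Bose \cite{RB1,RB2} found $d-1$ of them when $d$ is a power of 2, and Barth, Bond and Raspaud \cite{BBR} did so when $n=2$ and $d$ is prime. As far as we know, $\lfloor d/2\rfloor$ has remained the best bound for general $d$ and $n$; see \cite{CSM} for a recent account.

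There cannot be more than $d-1$ such circuits. Indeed, one of the $d$ arcs leaving a constant word $a^n$ is a loop, and no Hamilton circuit contains a loop. For $n=1$, reaching $d-1$ means decomposing the complete digraph into Hamilton circuits, which is possible except when $d\in\{4,6\}$ (see \cite{T}). Bond and Iv\'anyi \cite{BI} expected no further exceptions; see also \cite{K}.

\begin{conjecture}\label{BI}
For all $d,n\geq2$, the digraph $B(d,n)$ has $d-1$ pairwise arc-disjoint Hamilton circuits.
\end{conjecture}

Our result is the following.

\begin{theorem}\label{main}
Conjecture \ref{BI} is true. Equivalently, for all $d,n\geq2$, the maximum number of pairwise orthogonal de Bruijn sequences of order $n$ over $d$ letters is $d-1$.
\end{theorem}

The approach has parallels with the work of Bao, Chen and Fan \cite{BCF} on signed Eulerian graphs. They pass from a circuit decomposition to a graph whose vertices are the circuits, argue with its spanning trees and connected subgraphs, and use loops to glue partial solutions together. We have $d-1$ families of circuits to treat at once. Each family determines a graph, the loops of a smaller de Bruijn digraph supply the edges of all these graphs, and the problem becomes that of finding disjoint spanning trees, one in each graph.

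Several other ingredients are known. Joining circuits along a spanning tree is a classical way to construct one de Bruijn sequence. We pass from order $n$ to order $n+1$ with Lempel's homomorphism \cite{L}, which Alhakim and Akinwande \cite{AA} used over general alphabets to lift a single sequence and join its lifts. Borrowing arcs from an unused factor goes back to Rowley and Bose \cite{RB1}. What makes the induction work is a condition at the loops that survives lifting and allows all $d-1$ families to be joined simultaneously.

Section 2 contains the definitions and the known results that we use. The digraphs $B(d,2)$, on which the induction rests, are treated in Section 3, and Section 4 completes the proof of Theorem \ref{main}.

\section{Preliminaries}
From now on $n\geq2$. We write an arc of $B(d,n)$ as $xwy$, where $x,y$ are letters and $w$ is a word of length $n-1$, called the {\sl site} of the arc. A {\sl factor} is a set of arcs containing exactly one arc entering and one arc leaving each vertex. Thus a factor is a union of vertex-disjoint circuits, and may be viewed as a permutation of the vertices.

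A {\sl system} is a family $F_1,\ldots,F_{d-1}$ of pairwise disjoint factors. The arcs in none of the $F_i$ are {\sl spare}; they form a factor too. The system is {\sl Hamiltonian} if every $F_i$ is a Hamilton circuit.

A {\sl switch} of $F_i$ at a site $w$ is a set of four arcs
\[
xwy,\quad x'wy',\quad xwy',\quad x'wy,
\]
of which the first two are in $F_i$ and the last two are spare. To {\sl apply} the switch is to replace the first two arcs by the last two in $F_i$. The result is again a system, and nothing changes at any other site. If the first two arcs lie on different circuits of $F_i$, then we say that the switch {\sl joins} these circuits, and applying it merges them into one. If they lie on the same circuit, then applying the switch splits that circuit into two, and we say that the switch {\sl cuts off} each of the two.

A letter $a$ is {\sl open} in a system if the loop $a^{n+1}$ is spare and belongs to a switch of $F_i$ for every $i$. We call this switch the {\sl loop switch} of $F_i$ at $a$. It consists of the loop, the arcs $xa^n$ and $a^ny$ of $F_i$, and the spare arc $xa^{n-1}y$, and it cuts off the loop.

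Permutations are composed from right to left. A permutation is {\sl cyclic} if it has exactly one orbit.

\begin{lemma}\label{three}
Let $\rho$ be a cyclic permutation on which distinct elements $a,b,c$ occur in this cyclic order. Then $\rho\circ(a\ b\ c)$ is cyclic.
\end{lemma}
\begin{proof}
Starting from $a$, the new permutation runs through the segment of $\rho$ from $\rho(b)$ to $c$, then the segment from $\rho(a)$ to $b$, and then the segment from $\rho(c)$ to $a$.
\end{proof}

The next lemma is known \cite{LWJS}, and we include its short proof.

\begin{lemma}\label{small d}
If $d\in\{2,3\}$, then $B(d,n)$ has a Hamiltonian system.
\end{lemma}
\begin{proof}
An Euler tour of $B(d,n-1)$ gives a Hamilton circuit $F$ of $B(d,n)$, which settles $d=2$. Let $d=3$. Start with a copy of $F$, and for each site $w$ in turn compose the current permutation with a 3-cycle on the three vertices $xw$. By Lemma \ref{three}, the 3-cycle can be chosen so that we still have a Hamilton circuit. This step replaces all three arcs at $w$ and changes no other arc. Hence the final circuit is arc-disjoint from $F$.
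\end{proof}

We need two published results. The first is the matroid base packing theorem (Edmonds and Fulkerson \cite{EF}), applied to graphic matroids. Graphs may have loops and parallel edges, and $c(H)$ is the number of components of $H$.

\begin{lemma}\label{trees}
Let $H_1,\ldots,H_k$ be graphs with a common edge set $E$, where the ends of an edge may depend on the graph. There are pairwise disjoint subsets $E_1,\ldots,E_k$ of $E$ such that each $E_i$ forms a spanning tree of $H_i$ if and only if
\[
\sum_{i=1}^k\bigl(c(H_i\del Y)-1\bigr)\leq|Y|\qquad\text{for every }Y\subseteq E.
\]
\end{lemma}

Part (1) of the second is due to Walecki (see \cite{A}), and part (2) to Tillson \cite{T}.

\begin{lemma}\label{complete}
\begin{enumerate}
\item A complete graph of odd order at least $3$ can be decomposed into Hamilton circuits.
\item A loopless complete digraph of even order at least $8$ can be decomposed into Hamilton circuits.
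\end{enumerate}
\end{lemma}

\section{Systems of $B(d,2)$ with many open letters}
The vertices of $B(d,2)$ are the arcs of $B(d,1)$, the complete digraph with loops on the alphabet. We call an arc $xwy$ of $B(d,2)$ a {\sl transition} at the letter $w$. A trail of $B(d,1)$ {\sl uses} this transition if it traverses $wy$ immediately after $xw$. A Hamiltonian system of $B(d,2)$ is therefore a family of $d-1$ Euler tours of $B(d,1)$ no two of which use a common transition.

{\bf Throughout this section $m=d-1$, the alphabet is $W\cup\{\infty\}$ with $|W|=m$, and $K$ is obtained from $B(d,1)$ by deleting its loops.} An {\sl excursion} is a trail from $\infty$ to $\infty$ that does not visit $\infty$ in between. When $W=\Z_m$, the {\sl translate} $T+c$ of a trail or family of trails $T$ is obtained by adding $c$ to all letters other than $\infty$. The idea of taking the tours to be translates of a single tour appears in \cite{K}.

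Let $T_1,\ldots,T_m$ be Euler tours of $K$, no two of which use a common transition at $w$. A {\sl transversal} at $w$ is a choice of a transition $x_iwy_i$ of each $T_i$ such that the $x_i$ are distinct and the $y_i$ are distinct. For $w\in W$, we use the same term when each $T_i$ is a partition of the arcs of $K$ into excursions.

Given a transversal, we {\sl insert the loop} at $w$ by replacing $x_iwy_i$ with $x_iwwy_i$ in each $T_i$. The new tours still use no common transition at $w$, and the unused transitions at $w$ are $www$ and the $x_iwy_i$. Hence $w$ is open in any system that has these transitions at $w$. This operation is the classical prolongation of a Latin square along a transversal \cite{DK}.

\begin{lemma}\label{four six}
If $d\in\{4,6\}$, then $B(d,2)$ has a Hamiltonian system in which every letter is open.
\end{lemma}
\begin{proof}
Let $W=\Z_m$. Define an Euler tour $T$ of $K$, written as a cyclic word, and an element $\alpha\in\Z_m$ by
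\[
\begin{array}{lll}
m=3:&T=\infty\,0\,\infty\,1202\,\infty\,2101,&\alpha=1;\\[2pt]
m=5:&T=\infty\,0\,\infty\,142402\,\infty\,234304\,\infty\,321201\,\infty\,413103,&\alpha=3.
\end{array}
\]
In a transition $xwy$ with $w\in W$, read $\infty$ as $w$. Then the transitions of $T$ at $w$ are those with $y=w+\alpha x$, so the transitions of $T+c$ at $w$ are those with $y=w+\alpha(x-c)$. Thus distinct translates share no transition at $w$, and choosing $(x,y)=(2c,w+\alpha c)$ in $T+c$ gives a transversal.

The $m$ transitions $x\infty y$ of $T$ have distinct differences $y-x$, so distinct translates share no transition at $\infty$ either. The translates of $0\infty1$ form a transversal at $\infty$. Inserting all the loops gives the required system.
\end{proof}

For $d\geq7$ the letter $\infty$ will not be open, and we need a substitute. An {\sl ear} of a Hamiltonian system of $B(d,2)$ is a switch at a letter $a\in W$ that does not contain $aaa$, and that cuts off a closed trail of $B(d,1)$ visiting $a$ exactly once and avoiding $\infty$.

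\begin{lemma}\label{even}
If $d\geq8$ is even, then $B(d,2)$ has a Hamiltonian system that has an ear and in which every letter of $W$ is open.
\end{lemma}
\begin{proof}
Write $m=2t+1$, so that $t\geq3$. By Lemma \ref{complete} (1), the complete graph on $W$ decomposes into $t$ Hamilton circuits. Orient each of them in both directions, and denote the resulting circuits by $C_p$ $(p\in\Z_{2t})$, where $C_{p+t}$ is the reverse of $C_p$. The arcs of $C_p$ have {\sl type} $p$. For $w\in W$, the arcs $\infty w$, $ww$ and $w\infty$ have types $\tin$, $\tloop$ and $\tout$, respectively. A transition at $w\in W$ is determined by the pair of types of its two arcs.

Let $p_1,\ldots,p_t$ be the ordering $0,t-1,1,t-2,\ldots$ of $\{0,\ldots,t-1\}$. For $c\in\Z_{2t}$, let $R_c$ be the set of ordered pairs of consecutive terms of the list
\[
\tin,\ p_1+c,\ \ldots,\ p_t+c,\ \tloop,\ p_t+c+t,\ \ldots,\ p_1+c+t,\ \tout,
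\]
in which each type occurs once. Set
\[
R_*=\{(\tin,\tloop),(\tloop,\tout)\}\cup\{(p,p):p\in\Z_{2t}\}.
\]
The differences $\pm(p_{j+1}-p_j)$ take each value in $\Z_{2t}-\{0,t\}$ exactly once. Hence these $2t+1=d-1$ sets are pairwise disjoint, and the pairs in none of them are $(\tin,\tout)$, $(\tloop,\tloop)$ and the pairs $(p,p+t)$. These remaining pairs describe the transitions $xwx$.

Fix $v\in W$. For $i\in\Z_{2t}\cup\{*\}$, let $F_i$ have the transitions given by $R_i$ at each letter of $W$, except that at $v$ we give $R_*$ to $F_0$ and $R_0$ to $F_*$. We claim that the transitions of each $F_i$ divide the arcs other than $\infty\infty$ into excursions, and that the excursion beginning with $\infty w$ ends with $w\infty$.

If $i\notin\{0,*\}$, then the trail beginning with $\infty w$ takes $t$ steps in $W$, traverses a loop, and retraces its steps. Each $C_p$ is a permutation of $W$, so as $w$ varies these trails contain all the arcs of every type. For $i=0$ and $w\neq v$ the same argument applies on $W-\{v\}$, once the two arcs of $C_p$ at $v$ are regarded as a single step; the remaining excursion is $\infty vv\infty$. For $i=*$, the excursions are $\infty ww\infty$ for $w\neq v$, together with one more. That excursion begins with $\infty v$, goes once around each of $C_{p_1},\ldots,C_{p_t}$, traverses $vv$, and retraces its steps. This proves the claim.

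By Lemma \ref{complete} (2), there are $d-1$ cyclic permutations $\rho_i$ of the whole alphabet, no two of which agree at any letter. Give $F_i$ the transitions $x\infty\rho_i(x)$. Regarding $\infty\infty$ as one more excursion, we see from the claim that $F_i$ is an Euler tour. So we have a Hamiltonian system. For $w\in W$, each $F_i$ contains $xww$ and $wwx$ for some $x\neq w$, while $xwx$ and $www$ are spare. Hence $w$ is open.

Finally, the middle of an excursion of $F_1$ that meets $W$ reads $b\,a\,w\,w\,a\,b$, for distinct $a,b,w\in W$. The transitions $baw$ and $wab$, with the spare transitions $bab$ and $waw$, form a switch at $a$. It cuts off the closed trail $a\,w\,w\,a$, so it is an ear.
\end{proof}

For odd $d$ we first construct the excursions. We use the zigzag ordering from Walecki's construction, and the familiar fact that altering a $2\times2$ subsquare of a cyclic Latin square of even order can create a transversal.

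\begin{lemma}\label{zigzag}
Let $m=2h\geq4$ and $W=\Z_m$. The arcs of $K$ can be partitioned into a family $\cE$ of excursions with the following properties.
\begin{enumerate}
\item At each $w\in W$, the $m$ translates of $\cE$ pairwise share no transition and have a transversal.
\item Let the excursion beginning with $\infty y$ end with $\mu(y)\infty$. Then the permutation $\mu$ of $W$ is a $3$-cycle, and $\mu=(1\ 2\ 3)$ when $m=4$.
\item If $m\geq6$ and $a=h-1$, then some member of $\cE$ contains the trail
\[
a+2,\ \ a,\ \ a+1,\ \ a+3,\ \ a+1,\ \ a,\ \ a+2,
\]
and the transversal at $a$ contains $(a+1)\,a\,(a+1)$ and $(a+2)\,a\,(a+2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every integer $j$, put $z_{2j}=-j$ and $z_{2j-1}=j$ in $\Z_m$. Then $z_0,\ldots,z_{m-1}$ is the ordering $0,1,-1,2,-2,\ldots,h$ of $\Z_m$. Moreover, $z_{-1}=z_0$, $z_m=z_{m-1}$ and $z_p+h=z_{m-1-p}$. Define $\sigma(z_q)=(-1)^qq$ for $0\leq q<m$. Since $m$ is even, $\sigma$ is a permutation of $\Z_m$. Considering the two parities of $q$ gives
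\begin{equation}\label{sum}
(z_p-z_q)+(z_{p+1}-z_q)=\sigma(z_q)\qquad\text{whenever $p+q$ is odd.}
\end{equation}

For $0\leq j<m$, let $X_j$ be the excursion that follows
\[
\infty,\ z_j,\ z_{j-1},\ z_{j+1},\ z_{j-2},\ z_{j+2},\ \ldots
\]
for as long as the subscripts stay in $\{0,\ldots,m-1\}$, and then retraces its steps. Its arcs are $\infty z_j$, $z_j\infty$, and the arcs $z_pz_q$ of $K$ with $0\leq p,q<m$ and $p+q\in\{2j-1,2j\}$. So the $X_j$ partition the arcs of $K$, and $X_h$ contains every arc from $u+h$ to $u$.

Assign to a transition $xuy$ of $K$ with $u\in W$ the {\sl cell} $(x-u,y-u)\in\Z_m^2$, where $\infty$ is read as $u$. For fixed $u$, this is a bijection between transitions and cells. With the same reading, the two outer letters of a transition of $X_j$ at $z_q$ are $z_p$ and $z_{p+1}$, in some order, where $p+q=2j-1$. (At the turning point, $p=-1$ or $p=m-1$.) By \eqref{sum}, the $m$ transitions used at $u$ are exactly those whose cells $(x,y)$ satisfy $x+y=\sigma(u)$.

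Define
\[
\Lambda(x,y)=\begin{cases}x+y+h&\text{if }x\in\{0,h\}\text{ and }y\in\{1,h+1\},\\ x+y&\text{otherwise.}\end{cases}
\]
Let $u_1,u_2$ be the letters with $\sigma(u_1)=1$ and $\sigma(u_2)=h+1$. For each $u\in\{u_1,u_2\}$, exchange the successors of the two arcs that enter $u$ from $\infty$ and from $u+h$. After this change, the transitions used at any $u\in W$ are those whose cells satisfy $\Lambda(x,y)=\sigma(u)$.

To see the effect of the change, regard each $X_j$ as a closed trail. Since $\sigma(z_h)=h\notin\{1,h+1\}$, the letters $u_1,u_2,z_h$ are distinct. Hence the two exchanges merge $X_h$ with the two other closed trails containing $\infty u_1$ and $\infty u_2$. The result is one closed trail that passes through $\infty$ three times. Cutting all the closed trails at $\infty$ gives a partition $\cE$ into excursions, for which $\mu$ is a 3-cycle on $\{u_1,u_2,z_h\}$. For $m=4$ the excursions are
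\[
\infty\,0\,\infty,\qquad\infty\,120232\,\infty,\qquad\infty\,213\,\infty,\qquad\infty\,310301\,\infty.
\]
This proves (2).

The transitions of $\cE+c$ at $w$ are those whose cells satisfy $\Lambda(x,y)=\sigma(w-c)$. So distinct translates share no transition at $w$. Consider the cells
\[
(x,x)\ \ (1\leq x\leq h),\qquad(x,x+1)\ \ (h<x<m),\qquad(0,h+1).
\]
Their first coordinates are distinct, as are their second coordinates. The values of $\Lambda$ on the three groups are, respectively, all the even residues, the residues $3,5,\ldots,m-1$, and $1$. Thus these cells give a transversal at each $w\in W$, proving (1).

Let $m\geq6$. The trail in (3) is $X_{m-2}$ without its first and last arcs. Since $m-2\neq h$, none of its arcs had its successor changed. The two transitions named in (3) have cells $(1,1)$ and $(2,2)$, so they belong to the transversal.
\end{proof}

\begin{lemma}\label{five}
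$B(5,2)$ has a Hamiltonian system in which every letter is open.
\end{lemma}
\begin{proof}
Take $\cE$ from Lemma \ref{zigzag} with $m=4$. The permutation associated with $\cE+c$ is $\mu_c=(c+1\ \ c+2\ \ c+3)$. Let
\[
\rho_0=(0\ 1),\qquad\rho_1=(0\ 2\ 1\ 3),\qquad\rho_2=(2\ 3),\qquad\rho_3=(0\ 3\ 1\ 2).
\]
No two of these permutations of $\Z_4$ agree at any point, and each $\rho_c\circ\mu_c$ is cyclic. So the transitions $x\infty\rho_c(x)$ link $\cE+c$ into an Euler tour $T_c$ of $K$, and no two of the tours use a common transition. The transitions $0\infty1$, $1\infty3$, $3\infty2$, $2\infty0$ of $T_0,T_1,T_2,T_3$, respectively, form a transversal at $\infty$. Lemma \ref{zigzag} (1) gives transversals at the other letters, and we insert all the loops.
\end{proof}

\begin{lemma}\label{odd}
If $d\geq7$ is odd, then $B(d,2)$ has a Hamiltonian system that has an ear and in which every letter of $W$ is open.
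\end{lemma}
\begin{proof}
We keep the notation of Lemma \ref{zigzag} and its proof. By Lemma \ref{three}, we can choose $\rho$ to be either $(z_0\ z_1\ \ldots\ z_{m-1})$ or its inverse so that $\rho\circ\mu$ is cyclic. The transitions $x\infty\rho(x)$ link $\cE$ into an Euler tour of $K$. Obtain $T$ from this tour by placing the loop $\infty\infty$ in the transition at $\infty$ whose outer letters are $z_0$ and $z_{m-1}$.

The differences $z_{p+1}-z_p=(-1)^p(p+1)$, for $0\leq p\leq m-2$, are distinct in $\Z_m$. Hence no two translates of $T$ use a common transition at $\infty$. Insert the loops at the letters of $W$ along the transversals of Lemma \ref{zigzag}. This gives a Hamiltonian system in which every letter of $W$ is open.

By Lemma \ref{zigzag} (3), the transitions $(a+1)\,a\,(a+1)$ and $(a+2)\,a\,(a+2)$ are now spare. The transitions $(a+2)\,a\,(a+1)$ and $(a+1)\,a\,(a+2)$ are not in the transversal, so they remain in the tour obtained from $T$. These four transitions form a switch. It cuts off the closed trail $a,\,a+1,\,a+3,\,a+1,\,a$, possibly with loops added at $a+1$ and $a+3$. So it is an ear.
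\end{proof}

\section{Proof of Theorem \ref{main}}
In view of Lemma \ref{small d}, Theorem \ref{main} follows from the stronger statement below.

\begin{theorem}
Let $d\geq4$. Then $B(d,2)$ has a Hamiltonian system, and for every $n\geq2$ the digraph $B(d,n+1)$ has a Hamiltonian system in which every letter is open.
\end{theorem}
\begin{proof}
The first assertion is contained in Lemmas \ref{four six}, \ref{even}, \ref{five} and \ref{odd}. Suppose that the second fails, and take the least $n\geq2$ for which it does.

When the alphabet is $\Z_d$, define the {\sl weight} $\wt(Z)\in\Z_d$ of a circuit $Z$ of $B(d,n)$ to be the sum of the first letters of its vertices.

\begin{claim}\label{start}
The alphabet can be identified with $\Z_d$ so that $B(d,n)$ has a Hamiltonian system $F_1,\ldots,F_{d-1}$ satisfying one of the following.
\begin{itemize}
\item[(A)] Every letter is open.
\item[(B)] $n=2$, $d\geq7$, exactly one letter is not open, and that letter is not $0$. Moreover, $F_1$ has a switch $Q$ at an open letter $a\neq0$ that does not contain $aaa$ and cuts off a circuit of non-zero weight.
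\end{itemize}
\end{claim}
\begin{proof}[Subproof]
If $n\geq3$, the choice of $n$ gives (A). If $n=2$ and $d\leq6$, Lemmas \ref{four six} and \ref{five} give (A). Otherwise take the system of Lemma \ref{even} or \ref{odd}, numbered so that its ear $Q$ is a switch of $F_1$, say at $a$. We may assume that $\infty$ is not open. Label the letters by $\Z_d$, giving the label $0$ to a letter of $W-\{a\}$. The ear cuts off a closed trail that visits $a$ once and avoids $\infty$, so exchanging the labels of $a$ and $\infty$ changes its weight. One of the two labellings therefore satisfies (B).
\end{proof}

For a word $v=v_0v_1\ldots v_k$, let
\[
D(v)=(v_1-v_0)(v_2-v_1)\ldots(v_k-v_{k-1}),
\]
and let $v+j$ be obtained by adding $j$ to each letter. The preimages of a word under $D$ are the $d$ translates $v+j$ of any one of them. For each vertex $v$ of $B(d,n+1)$, the map $D$ takes the arcs leaving $v$ bijectively to the arcs of $B(d,n)$ leaving $D(v)$, and likewise for entering arcs. Hence the sets $\hat F_i=D^{-1}(F_i)$ form a system of $B(d,n+1)$.

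Each walk of $B(d,n)$ starting at $D(v)$ has a unique lift starting at $v$. One step of the lift from a vertex $u$ adds the first letter of $D(u)$ to the first letter of $u$. So the lift of a circuit $Z$ that starts at $v$ ends at $v+\wt(Z)$.

\begin{claim}\label{lifts}
Each $\hat F_i$ has exactly $d$ circuits, and they are the translates $C_i+j$ $(j\in\Z_d)$ of one circuit $C_i$.
\end{claim}
\begin{proof}[Subproof]
Every letter is the first letter of $d^{n-1}$ vertices of $F_i$. As $n\geq2$, it follows that $\wt(F_i)=0$. Thus a lift $C_i$ of $F_i$ is a circuit containing exactly one preimage of each vertex of $B(d,n)$. Its $d$ translates partition $\hat F_i$.
\end{proof}

Let $v$ be a site of $B(d,n+1)$. The map $D$ is a bijection from the arcs at $v$ to the arcs at $D(v)$, and it preserves the relations of having a common tail and having a common head. So each switch of $F_i$ at $D(v)$ has a {\sl lift} at $v$, which is a switch of $\hat F_i$.

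\begin{claim}\label{lifted switch}
Suppose that a switch of $F_i$ at $w$ cuts off a circuit $Z$ of non-zero weight. Then its lifts at the $d$ sites in $D^{-1}(w)$ join $C_i+j$ and $C_i+j+\wt(Z)$, one lift for each $j\in\Z_d$.
\end{claim}
\begin{proof}[Subproof]
Let $xwy$ and $x'wy'$ be the arcs of the switch that lie in $F_i$. We may assume that $Z$ consists of the arc $x'wy$ and the path of $F_i$ from $wy$ to $x'w$. Let $v\in D^{-1}(w)$, and let $\hat xv\hat y$ and $\hat x'v\hat y'$ be the corresponding arcs of $\hat F_i$.

The lift of $Z$ starting at $\hat x'v$ goes first to $v\hat y$ and then follows $\hat F_i$ to $(\hat x'v)+\wt(Z)$. So if $\hat x'v$ is on $C_i+j$, then $v\hat y$ is on $C_i+j+\wt(Z)$. Replacing $v$ by $v+1$ replaces $j$ by $j+1$.
\end{proof}

Let $A$ be the set of non-zero open letters, so $|A|=d-1$ in case (A) and $|A|=d-2$ in case (B). Let $E$ be the set of sites $v$ of $B(d,n+1)$ such that $D(v)=b^{n-1}$ for some $b\in A$. Since $n\geq2$, the letter $b$ is determined by $v$, and no member of $E$ is a constant word. For such a site $v$, let $Q_{i,v}$ be the lift at $v$ of the loop switch of $F_i$ at $b$.

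Let $H_i$ be the graph whose vertices are the circuits of $\hat F_i$ and whose edge set is $E$, the ends of an edge $v$ being the circuits joined by $Q_{i,v}$. The loop $b^{n+1}$ has weight $b$. So by \ref{lifted switch}, the graph $H_i$ has one edge from $C_i+j$ to $C_i+j+b$ for each $j\in\Z_d$ and each $b\in A$.

\begin{claim}\label{partition}
For any partition of $V(H_i)$ into $s\geq2$ parts, at least $s|A|$ edges of $H_i$ have their ends in different parts.
\end{claim}
\begin{proof}[Subproof]
Direct each edge from $C_i+j$ to $C_i+j+b$. A set of $k$ vertices with $1\leq k\leq d/2$ is left by at least $k(|A|-k+1)$ arcs. This number is at least $|A|$, because $k\leq d/2\leq d-2\leq|A|$. Since in-degrees equal out-degrees, the complementary set is left by the same number of arcs. Hence each part is left by at least $|A|$ arcs.
\end{proof}

In case (A), put $H_i'=H_i$ for all $i$. In case (B), choose a site $v^*\in D^{-1}(a)\subseteq E$ and apply the lift of $Q$ at $v^*$. By \ref{lifted switch}, this merges two circuits of $\hat F_1$. The switches $Q_{i,v}$ with $v\neq v^*$ are unaffected. Call an index $i$ {\sl blocked} if $Q_{i,v^*}$ shares an arc with the switch just applied.

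At most two indices are blocked. Indeed, $Q$ does not contain the spare loop $aaa$, so none of its arcs enters or leaves the vertex $aa$. It can therefore meet the loop switch of $F_i$ at $a$ only in the spare arc $xay$, where $xaa\in F_i$. These arcs are distinct for distinct $i$, and $Q$ has only two spare arcs.

Still in case (B), obtain $H_i'$ from $H_i$ as follows. If $i$ is blocked, make the edge $v^*$ a loop. If $i=1$, identify the two vertices whose circuits were merged.

In both cases the vertices of $H_i'$ are now the circuits of the current $i$-th factor. Each non-loop edge $v$ of $H_i'$ represents a switch $Q_{i,v}$ of the current system joining its ends.

\begin{claim}\label{packing}
The graphs $H_1',\ldots,H_{d-1}'$ have pairwise disjoint spanning trees.
\end{claim}
\begin{proof}[Subproof]
We check the condition of Lemma \ref{trees}. Let $Y\subseteq E$, and put
\[
s_i=c(H_i'\del Y),\qquad s=\max_is_i,\qquad N=\sum_{i=1}^{d-1}(s_i-1).
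\]
We must show that $N\leq|Y|$, and may assume that $2\leq s\leq d$. If $s_i=s$, then the components of $H_i'\del Y$ give a partition of $V(H_i)$ into $s$ parts. Every edge of $H_i$ between different parts is in $Y$, except possibly $v^*$ when $i$ is blocked.

In case (A), \ref{partition} gives $|Y|\geq(d-1)s\geq N$. Now consider case (B), and note that
\[
(d-1)(s-1)=(d-2)s+(s-d+1).
\]
Suppose first that $s_i=s$ for some index $i$ that is not blocked. Then $|Y|\geq(d-2)s$ by \ref{partition}. If $s\leq d-1$, then $N\leq(d-1)(s-1)\leq(d-2)s$. If $s=d$, then $s_1<s$ because $H_1'$ has only $d-1$ vertices, and so $N\leq(d-1)(s-1)-1=(d-2)s$.

Suppose instead that every index $i$ with $s_i=s$ is blocked. Then $|Y|\geq(d-2)s-1$. At least $d-3\geq2$ indices are not blocked, and each of them has $s_i<s$. Hence $N\leq(d-1)(s-1)-2\leq(d-2)s-1$.
\end{proof}

Let $E_1,\ldots,E_{d-1}$ be the edge sets of the trees given by \ref{packing}. Apply the switches $Q_{i,v}$ with $v\in E_i$, one after another. They are at distinct sites, so each is still a switch when its turn comes. Since $E_i$ forms a spanning tree of $H_i'$, each of its switches merges two different circuits, and in the end the $i$-th factor is a single circuit. We have obtained a Hamiltonian system of $B(d,n+1)$.

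Finally, let $b$ be any letter. We have $D(b^n)=0^{n-1}$, and the letter $0$ is open in the system $F_1,\ldots,F_{d-1}$. The lift at $b^n$ of the loop switch of $F_i$ at $0$ is a switch of $\hat F_i$ containing the spare loop $b^{n+2}$. We changed the system only at sites in $E$, none of which is constant. So this is also a switch of the final system, for every $i$. Thus every letter is open, contrary to the choice of $n$.
\end{proof}

\end{document}
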